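# Orientational Order Outlives Positional Order in a Disordered Vortex Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vortex lattice of a rotating Bose-Einstein condensate in a random potential of amplitude $\epsilon$. We use the London description and allow arbitrary lattice defects. We prove that the Bragg peaks of the ground state disappear beyond a length $\epsilon^{-1}$, whereas sixfold bond-orientational order stays almost perfect up to a length of at least $\epsilon^{-2}$, both up to logarithmic factors. A system of $N$ vortices is therefore a hexatic glass for $N^{-1/2}\ll\epsilon\ll N^{-1/4}$. The bounds are uniform in the system size. The orientational bound also holds throughout any dissipative relaxation that starts from the Abrikosov lattice. Its proof uses the recently established optimality of the triangular lattice for Gaussian interactions.

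---

Disorder can be added to a Bose-Einstein condensate (BEC) with known statistics and adjustable strength [1]. A rotating condensate is thus a natural setting in which to ask how impurities destroy a two-dimensional crystal. Such a crystal has both positional and orientational order, and the two need not disappear together.

Mithun, Porsezian and Dey [2] found in Gross-Pitaevskii simulations that a random potential melts the vortex lattice. Later simulations indicated that positional order is lost before orientational order [3], as has been observed in superconductors [4]. The instability of positional order goes back to Larkin and to Imry and Ma [5]. For spin systems it was proved by Aizenman and Wehr [6] and quantified by Dario, Harel and Peled [7]. Orientational order is more delicate. Elasticity theory predicts that it survives, giving a hexatic glass [8], but disorder is expected to create dislocations in two dimensions [9], and these can turn the crystal axes. To our knowledge, the evidence for a hexatic regime with defects allowed has been numerical or heuristic [3,10]. For the clean system, the minimality of the triangular lattice was obtained only recently [11], and Muratov and Simon have announced rigidity estimates for well separated vortices [12].

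In this article we prove that the hexatic regime exists and that the orientational length is at least the square of the positional one, up to logarithms. No reference lattice or elastic approximation is assumed. We first bound the distortion of an arbitrary configuration by its energy, and then bound the energy that disorder can supply. This limits how much the crystal axes can turn. Finally we show that the same ground state has no Bragg peak in any direction.

We consider a uniform condensate whose healing length $\xi$ is small compared with the vortex spacing. Let $\triangle$ be the triangular lattice of unit density, with spacing $a=(2/\sqrt3)^{1/2}$. A configuration $X$ consists of $N=L^2$ distinct points on the torus $\mathbb R^2/L\triangle$, extended periodically. Its London energy is

$$H(X)=E(X)+\sum_{x\in X}V(x),\qquad E(X)=W(X)-W(\triangle),\tag{1}$$

where $W=\frac12\sum_{x\ne y}G(x-y)$ and $-\nabla^2G=2\pi(\delta-1/N)$. This is the standard small-core reduction of the Gross-Pitaevskii energy [13], with $V\simeq-(V_{imp}/2\mu)\ln(a/\xi)$ for an impurity potential $V_{imp}$ and chemical potential $\mu$. We take Eq. (1) as the model.

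The disorder is $V=\epsilon\,v*\eta$, where $\eta$ is Gaussian white noise and $v$ is smooth, radial and supported in the unit disc. We fix an annulus $\mathcal K=\{0<k_1\le|k|\le k_2\}$ containing the first Bragg circle $|k|=4\pi/(\sqrt3a)$, and assume $\hat v\neq0$ on $\mathcal K$. Brackets denote the disorder average. Positive constants $c,C$ depend only on $v$ and $\mathcal K$.

A *block* of size $\ell$ is a translate of the rhombic unit cell of $\triangle$ enlarged $\ell$ times, and $sQ$ is the concentric dilate of a block $Q$. Block sizes and $L$ are powers of two, and the tilings of the torus by blocks of different sizes are nested. We measure order in the windows $B$ of the tiling of size $\ell$:

$$m_T(\ell)=\frac1N\Big\langle\sum_B\sup_{k\in\mathcal K}\Big|\sum_{x\in X\cap B}e^{ik\cdot x}\Big|\Big\rangle,\qquad m_6(\ell)=\frac1N\Big\langle\sum_B\Big|\sum_{x\in X\cap B}\psi_6(x)\Big|\Big\rangle.\tag{2}$$

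Here $\psi_6(x)$ is the mean of $e^{6i\vartheta}$ over the bonds from $x$ to its Voronoi neighbours, with $\vartheta$ the bond angle. The supremum lets every window of every sample choose its own Bragg vector.

Our result is the following. Put $\Lambda=\ln(1/\epsilon)$. There are constants $\epsilon_0$ and $\ell_1$ such that, for $\epsilon\le\epsilon_0$, $L\ge1/\epsilon$ and $\ell_1\le\ell\le L$, ground states satisfy

$$m_6(\ell)\ge1-C\epsilon\Lambda^3-C\epsilon^2\Lambda^6\,\ell,\tag{3}$$

$$m_T(\ell)\ge1-C\epsilon\Lambda^{5/2}\,\ell,\tag{4}$$

$$m_T(\ell)\le C\big(\sqrt{\ln\ell}/\epsilon\ell\big)^{1/4}.\tag{5}$$

For $\ell\simeq\epsilon^{-s}$ and $\epsilon\to0$, the pair $(m_T,m_6)$ therefore tends to $(1,1)$ if $0<s<1$, and to $(0,1)$ if $1<s<2$. Equations (3) and (4) hold for any disorder-dependent choice of $X$ with $H(X)\le H(\triangle)$. In particular, they hold at all times in an energy-decreasing evolution started from $\triangle$.

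We use three known geometric results.

(I) Universal optimality [11]. For every $\alpha>0$ and every periodic $X$ of unit density,
$$E_\alpha(X)=\frac12\sum_{x}\Big[\sum_{y\ne x}e^{-\alpha|x-y|^2}-\sum_{p\in\triangle\setminus0}e^{-\alpha|p|^2}\Big]\ge0,$$
where $x$ runs over one period and $y$ over the whole configuration.

(II) If the points of a planar set are at least $a$ apart, every Voronoi cell has area at least 1, with equality only for the regular hexagon [14].

(III) For any $H^1$ map $y$ on a block there is a rotation $R$ with $\int|\nabla y-R|^2\le C\int{\rm dist}^2(\nabla y,SO(2))$, where $C$ is independent of the size [15].

We begin by showing that a region with little distortion is close to a rigid lattice. If the Voronoi cell of $x$ is a hexagon, let $d(x)$ be the largest distance of its six neighbours from the corresponding vertices of the best-fitting regular hexagon of radius $a$ about $x$, capped at 1. Otherwise put $d(x)=1$. Write
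$$D=\sum_{x}d(x)^2,\qquad D_Q=\sum_{x\in X\cap9Q}d(x)^2 .$$
A point with $d\le1/2$ is at distance more than $1/2$ from all others. Hence, for any block,

$$\#(X\cap Q)\le C|Q|+4\sum_{x\in X\cap Q}d(x)^2.\tag{6}$$

A *pattern* is a rigid copy of $\triangle$ or the empty set. Two sets *match within $\delta$* on a region if each point of either set in that region lies within $\delta$ of the other set. Suppose two patterns match within $\delta\le a/10$ on a disc of radius $r\ge10$. Then both are empty, or they differ by a rigid motion that moves the disc by at most $C\delta$ and has angle at most $C\delta/r$.

We claim that there are $\ell_1,c_1,C_1$ with the following property. If $Q$ has size $\ell\ge\ell_1$ and $D_Q\ln\ell\le c_1$, then $X$ matches a pattern $P_Q$ on $3Q$ within $\delta_Q$, where

$$\delta_Q=C_1\sqrt{D_Q\ln\ell}\le\frac a{100},\qquad\sum_{x\in X\cap Q}|\psi_6(x)-e^{6i\theta_Q}|^2\le CD_Q,\tag{7}$$

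and $\theta_Q$ is the orientation of $P_Q$.

Fix $\ell_1$ large. For $\ell=\ell_1$, either $X$ misses $4Q$, or we start at one of its points and move from neighbour to neighbour. Each hexagon determines the next up to an error $C\max d$, and the Voronoi cells reached in boundedly many steps cover $4Q$. This gives Eq. (7) with some fixed constant.

For larger $\ell$, tile $4Q$ by 64 blocks $Q'$ of half the size. Since $9Q'\subset9Q$, the claim applies to them by induction. Adjacent patterns nearly agree, so $X$ matches a single pattern on $4Q$ within $CC_1\sqrt{c_1}$. This is below $a/100$ if $c_1$ is chosen small after $C_1$. If the pattern is empty we are done.

Otherwise let $y$ interpolate the matching affinely on lattice triangles. Lattice bonds are mapped to Voronoi bonds, which have length $a+O(d)$. So (III), applied on $\frac72Q$, gives $\int|\nabla y-R|^2\le CD_Q$. This implies the second part of Eq. (7). The planar lattice Sobolev inequality
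$$\max|u-\bar u|^2\le C\ln\ell\sum|\nabla u|^2,$$
applied to $u(p)=y(p)-Rp$, gives the first part with a constant independent of $C_1$. Taking $C_1$ at least this large closes the induction.

We next show that every configuration satisfies

$$D\le CE(X).\tag{8}$$

The heat-kernel representation of $G$ gives $E=\int_0^\infty E_\alpha\,d\alpha/2\alpha$. By (I), it suffices to prove $e^{\alpha a^2}E_\alpha\ge D/2$ for all large $\alpha$. Let $f(r)=e^{-\alpha(r^2-a^2)}$, and let $A_x$ be the area of the cell of $x$. Since $\sum_x(A_x-1)=0$, we can write
$$e^{\alpha a^2}E_\alpha=\sum_xh(x)+\mathcal T,\qquad h(x)=\frac12\sum_{y\sim x}f(|x-y|)-3+2\sqrt3\,\alpha(A_x-1).$$
Here $y\sim x$ denotes Voronoi neighbours. The tail $\mathcal T$ contains all other pairs, minus the lattice shells of radius greater than $a$.

Suppose first that $d(x)\le\delta'$, a small constant. Let the neighbours lie at distances $r_j=a+s_j$, separated by angles $\vartheta_j=\pi/3+\beta_j$. Then

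$$A_x=\sum_j\frac{2r_jr_{j+1}-(r_j^2+r_{j+1}^2)\cos\vartheta_j}{8\sin\vartheta_j}=1+\frac a{2\sqrt3}\sum_js_j+O(d(x)^2).\tag{9}$$

At $s=0$ the summand is $\frac14a^2\tan(\vartheta_j/2)$, which is strictly convex, and $\sum\beta_j=0$. The remainder in Eq. (9) is therefore at least $c\sum\beta_j^2-C\sum s_j^2$. With $z_j=\alpha(r_j^2-a^2)$ we obtain
$$h(x)\ge\frac12\sum_j(e^{-z_j}-1+z_j)+c\alpha\sum_j\beta_j^2-C\alpha\sum_js_j^2 .$$
Now $e^{-z}-1+z\ge\frac13\min(z^2,|z|)$ and $|z_j|\ge\alpha|s_j|$. Each term of the first sum is thus at least $\frac13\alpha s_j^2\min(\alpha,1/\delta')$. For $\delta'$ small and $\alpha$ large, this gives $h(x)\ge d(x)^2$.

There is a $\delta''>0$ such that, if the points within distance 4 of $x$ are at least $a-\delta''$ apart, then $d(x)\le\delta'$ or $A_x\ge1+\delta''$. If not, take counterexamples with $\delta''\to0$. Their cells are convex, contain a disc of radius nearly $a/2$, and have area below $1+\delta''$. They therefore lie within distance 1.9 of $x$ and are determined by those points. By (II), any limiting cell is the regular hexagon. No further point of the limiting packing lies on the circle through $x$ and two adjacent neighbours. Hence $d(x)\to0$, a contradiction. When $A_x\ge1+\delta''$, we have $h(x)\ge1$ for large $\alpha$.

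Every remaining site is within distance 4 of a *crowded* point, meaning one with a neighbour closer than $a-\delta''$. Always $h\ge-C\alpha$, while a crowded point has $h\ge\frac12e^{\alpha a\delta''}-C\alpha$. Only boundedly many uncrowded points lie within distance 4 of a crowded one, so the crowded points compensate for all these sites. We conclude that $\sum_xh(x)\ge D$ for large $\alpha$.

To bound $\mathcal T$ we transfer distant pairs to nearest-neighbour bonds, in the spirit of Theil [16]. Decrease $c_1$ so that $c_1\le\delta'^2$, and fix a lattice shell of radius $\rho>a$. Call $x$ *regular* if the hypothesis of Eq. (7) holds on the smallest block centred at $x$ of size at least $\max(\ell_1,10\rho)$. By Eq. (6) and Markov's inequality, at most $C\rho^3D$ sites per period are not regular.

Around a regular $x$, the triangulation labels the vortices as $x_p$, $p\in\triangle$, uniquely up to sixfold rotation. Different shells thus give different vortices. With $y$ the affine interpolation of $p\mapsto x_p$, convexity gives, for $|p|=\rho$,
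$$f(|x_p-x|)\ge f(\rho)\big[1-\alpha(|x_p-x|^2-\rho^2)\big],\qquad|x_p-x|^2\le\int_0^1|\nabla y(tp)\,p|^2dt .$$
On each triangle, $\nabla y^T\nabla y-I$ is a linear function of the three numbers $|e|^2-a^2$, where $e$ runs over its deformed edges. Hence
$$\sum_{|p|=\rho}(|x_p-x|^2-\rho^2)\le\sum_ew(x,e)(|e|^2-a^2).$$
The weights depend only on the lattice position of $e$ relative to $x$. They are invariant under sixfold rotation, vanish beyond distance $\rho+C$, and obey $\sum_e|w|\le C\rho^4$.

Now sum over regular $x$. All bonds of $\triangle$ are equivalent, so every bond with only regular sites within distance $C\rho$ receives the same total weight. That weight is positive, as a uniform dilation shows. At most $C\rho^5D$ other bonds have an endpoint with $d\le\delta'$. Also, Eq. (9), $\sum(A_x-1)=0$ and $A_x\ge0$ imply
$$\sum_{x:\,d(x)\le\delta'}\sum_j(r_j^2-a^2)\le CD .$$
The sum over regular $x$ is therefore at most $C\rho^9D$. Dropping the positive terms that have not been used, we get
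$$\mathcal T\ge-C\alpha D\sum_{\rho>a}\rho^9f(\rho).$$
Since $\rho^2\ge3a^2$, this exceeds $-D/2$ for large $\alpha$, and Eq. (8) follows.

Before estimating the pinning energy we need a crude bound on clustering. Let $\varphi$ be a smooth radial probability density supported in the unit disc, and let $\nu=\sum_{x\in X}\delta_x$. By Newton's theorem, $g=\ln|\cdot|*\varphi*\varphi-\ln|\cdot|$ is nonnegative and compactly supported. Splitting $G$ accordingly gives

$$\mathcal W(X):=\frac1{4\pi}\int|\mathbf e|^2+\frac12\sum_{x\ne y}g(x-y)=E(X)+C_0N,\tag{10}$$

with $C_0$ a constant. Here $\mathbf e$ is the field of least $L^2$ norm with ${\rm div}\,\mathbf e=2\pi(\varphi*\nu-1)$.

For blocks of size $\ell_1$, put $n_Q=\#(X\cap9Q)$ and $V_Q=\sup_{3Q}(|V|+|\nabla V|)$. Since $g$ is positive near the origin, $\sum n_Q^2\le C(N+\mathcal W)$. If $H(X)\le H(\triangle)$, then $E\le\sum V_Q(C+n_Q)$, and the Cauchy-Schwarz inequality yields

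$$\sum_Qn_Q^2+N+\mathcal W\le CZ,\qquad Z=N+\sum_QV_Q^2,\qquad\langle Z\rangle\le CN.\tag{11}$$

We now show that $H(X)\le H(\triangle)$ implies

$$\langle D\rangle\le C\langle E\rangle\le C\epsilon^2\Lambda^4N.\tag{12}$$

Consider the tilings of sizes $\ell_1\le\ell\le\ell_0$, where $\ell_0$ is the largest power of two below $1/(20\epsilon)$. Call $Q$ *good* if $\Lambda D_Q\le c_1$, and take $P_Q$ from Eq. (7). Otherwise call it *bad* and put $P_Q=\emptyset$. At each size choose a smooth partition of unity $\chi_Q$, supported in $2Q$ and with bounded derivatives, and set
$$S_\ell=\sum_Q\sum_{p\in P_Q}\chi_Q(p)V(p).$$

For $Q$ of size $\ell$, and $\chi=\chi_Q$ or $\chi=\chi_Q\chi_{Q'}$ with $Q'$ of size $2\ell$, consider $U(P)=\sum_{p\in P}\chi(p)V(p)$ on all rigid copies of $\triangle$. As coordinates use the translation and $\ell$ times the rotation angle about the centre of $Q$. This parameter space is covered by $O(\ell)$ unit cubes. The function $U$ and its derivatives of any fixed order are centred Gaussians of variance at most $C\epsilon^2\ell^2$. Sobolev embedding on each cube and a union bound give
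$$\langle M^2\rangle\le C\epsilon^2\ell^2\Lambda,\qquad M=\sup(|U|+|\nabla U|).$$
Because this is a supremum over all copies, the dependence of $P_Q$ on the disorder causes no difficulty.

The difference $S_\ell-S_{2\ell}$ is a sum of terms $U(P_Q)-U(P_{Q'})$ over pairs with $2Q\cap2Q'\neq\emptyset$. Each term is at most $CM\sqrt{\Lambda(D_Q+D_{Q'})}$ in modulus. For two good blocks this follows from Eq. (7). If one block is bad it is immediate, since the square root is then bounded below. By Cauchy-Schwarz,
$$\langle|S_\ell-S_{2\ell}|\rangle\le C\epsilon\Lambda\sqrt{N\langle D\rangle},\qquad\langle|S_{\ell_0}|\rangle\le C\epsilon^2\sqrt\Lambda\,N .$$

At the smallest size, Eqs. (6) and (7) give
$$\Big|\sum_XV-S_{\ell_1}\Big|\le C\sum_QV_Q\big(\sqrt{\Lambda D_Q}+D_Q\big).$$
For any $t>0$ we have $V_QD_Q\le tD_Q+t^{-2}V_Q^3n_Q$, and Eq. (11) gives $\langle\sum V_Q^3n_Q\rangle\le C\epsilon^3N$. There are $O(\Lambda)$ sizes, and $\langle\sum_\triangle V\rangle=0$. Thus
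$$\langle E\rangle\le-\Big\langle\sum_XV\Big\rangle\le C\epsilon\Lambda^2\sqrt{N\langle D\rangle}+Ct\langle D\rangle+C(\epsilon^2\sqrt\Lambda+t^{-2}\epsilon^3)N .$$
Taking $t$ to be a small constant and using Eq. (8) proves Eq. (12).

We can now prove the orientational bound. Small strains alone would permit the axes to turn by $\epsilon$ per lattice spacing. The gain comes from the fact that a substantial turn requires many bad blocks. Related estimates for continuum dislocation models are due to Müller, Scardia and Zeppieri and to Lauteri and Luckhaus [17].

Start from the tiling of size $\ell_0$, and subdivide every bad block until it is good or has size $\ell_1$. There are at most $C\Lambda D$ bad blocks of each size. The number $\mathcal N$ of blocks in the final partition therefore obeys

$$\mathcal N\le N/\ell_0^2+C\Lambda^2D,\qquad\langle\mathcal N\rangle\le C\epsilon^2\Lambda^6N.\tag{13}$$

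Put $\Theta=e^{6i\theta_Q}$ on the blocks of this partition that have a nonempty pattern, and $\Theta=0$ on the rest.

Consider adjacent blocks $Q,Q'$, where $Q$ has size $r$ and is no larger than $Q'$. If $r>\ell_1$, both are good and $Q\subset3Q'$. Their patterns then match on $Q$ within $a/50$, so $\Theta$ jumps by at most $C/r$ across the interface. The same bound is trivial for $r=\ell_1$. Assign each interface to its smaller block, whose perimeter is $O(r)$. Each block contributes at most a constant, and so

$$\int|\nabla\Theta|\le C\mathcal N.\tag{14}$$

Let $\bar\Theta_B$ be the mean of $\Theta$ on a window $B$, and write $\bar\Theta_B=|\bar\Theta_B|\,\omega_B$ with $|\omega_B|=1$. Where $|\Theta|=1$ we have $|\Theta-\omega_B|\le2|\Theta-\bar\Theta_B|$. In that region each block of size $\ell_1$ holds boundedly many vortices, and $\Theta$ is constant on it. The Poincaré inequality and Eq. (14) thus bound the sum of $|\Theta(x)-\omega_B|$ over these vortices by $C\ell\mathcal N$.

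By Eq. (7), the sum of $|\psi_6-\Theta|^2$ over the same vortices is at most $C\mathcal N$. All other vortices lie in bad blocks of size $\ell_1$, and by Eq. (6) they number at most $C(\mathcal N+D)$. Hence
$$N-\sum_B\Big|\sum_{x\in X\cap B}\psi_6(x)\Big|\le\sum_B\sum_{x\in X\cap B}|\psi_6(x)-\omega_B|\le C\big(\ell\mathcal N+\sqrt{N\mathcal N}+D\big).$$
Averaging and using Eqs. (12) and (13) gives Eq. (3).

Equation (4) is trivial for $\ell>\ell_0$. For $\ell\le\ell_0$, choose in each good nonempty window a shortest reciprocal vector of $P_B$. By Eqs. (6) and (7), the Bragg amplitude of any window, good or bad, then falls short of its vortex number by at most $C(\ell^2\sqrt{\Lambda D_B}+D_B)$. Summing over windows and using Eq. (12) gives Eq. (4).

It remains to prove the loss of positional order, Eq. (5). We show that a weak periodic field can hardly lower the mean ground-state energy. The combination of slow twists with concavity is adapted from Refs. [6,7]. Here the twists are area-preserving flows, and we transport the field $\mathbf e$ along them in the manner of Ref. [18]. This part does not use (I).

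Let $u$ be divergence free, with $|\nabla^ju|\le C_jb^{-j}$ for a large length $b$, and let $\Phi_t$ be its flow. For $|t|\le1$ we have $\partial_t^j\nabla\Phi_t=O(b^{-j})$, and the same holds for its space derivatives. We claim that

$$E(\Phi_1X)+E(\Phi_{-1}X)-2E(X)\le Cb^{-2}(N+\mathcal W).\tag{15}$$

For the pair term in Eq. (10), use $|\partial_t^j(\Phi_tx-\Phi_ty)|\le Cb^{-j}|x-y|$ and $|\nabla^jg(z)|\le C|z|^{-j}$ for $j=1,2$. Each nearby pair then contributes $O(b^{-2})$. For the field term, define
$$J_t(y)=\nabla\Phi_t(y)^{-1}\sum_{x\in X}\varphi(\Phi_ty-\Phi_tx)\,[u(\Phi_ty)-u(\Phi_tx)].$$
Since the flow preserves area, ${\rm div}J_t=\partial_t\sum_x\varphi(\Phi_ty-\Phi_tx)$. It follows that $\mathbf e_t\circ\Phi_t^{-1}$, with
$$\mathbf e_t=\nabla\Phi_t\Big(\mathbf e+2\pi\int_0^tJ_s\,ds\Big),$$
has the divergence required for $\Phi_tX$. Its norm bounds the true field energy from above, with equality at $t=0$. If $n(y)$ counts the vortices within distance 2 of $y$, then $|\partial_t^j\mathbf e_t|\le Cb^{-j}(|\mathbf e|+n)$ for $j\le2$. Differentiating $\int|\mathbf e_t|^2$ twice proves Eq. (15).

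Let $F(\eta)=\min H$ and $\bar F(\zeta)=\langle F(\eta+\zeta)\rangle$. The function $F$ is concave, being a minimum of affine functions, with gradient $\epsilon\,v*\nu$ almost everywhere. By Eq. (11),

$$|F(\eta+\zeta)-F(\eta)|\le C\epsilon\|\zeta\|_2\big(Z(\eta)+\|\zeta\|_2^2\big)^{1/2}.\tag{16}$$

For any deterministic $\zeta$ with $|\zeta|\le1$, we also have

$$\bar F(\zeta\circ\Phi_1^{-1})+\bar F(\zeta\circ\Phi_{-1}^{-1})-2\bar F(\zeta)\le CN/b^2.\tag{17}$$

To see this, let $X$ be the ground state for the noise $\eta+\zeta$. Use $\Phi_{\pm1}X$ as trial states for $(\eta+\zeta)\circ\Phi_{\pm1}^{-1}$, noting that $\eta\circ\Phi_{\pm1}^{-1}$ is again white noise. The interaction is controlled by Eqs. (15) and (11). The second difference of the pinning energy is $\epsilon\sum_x\int K(x,y)(\eta+\zeta)(y)\,dy$, where
$$K(x,y)=\sum_\pm v(\Phi_{\pm1}x-\Phi_{\pm1}y)-2v(x-y).$$
This kernel has range at most 2 and is $O(b^{-2})$ together with its derivatives. The supremum of the integral over a block of size $\ell_1$ thus has second moment $O(b^{-4})$. Cauchy-Schwarz and Eq. (11) give Eq. (17).

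Now tile the torus by cells $I$ of size $b\le\ell/2$. Colour them periodically with four colours, so that the blocks $2I$ of one colour have disjoint interiors, and fix a colour. For each window $B$, with centre $x_B$, choose $k_B$ from a net of spacing $\ell^{-2}$ in $\mathcal K$, and choose a phase $\phi_B\in\{0,\pi/2,\pi,3\pi/2\}$. Summing over cells of the fixed colour, put
$$q=\sum_Iq_I,\qquad q_I=1_I\cos[k_B\cdot(x-x_B)+\phi_B]\quad(I\subset B).$$
There are at most $(C\ell^4)^{N/\ell^2}$ such fields $q$.

Let $Y_q=\sum_{x\in X}(v*q)(x)$. At distance more than 1 from the cell boundaries, $v*q=\hat v(k_B)q$. By Eq. (11), the mean number of vortices closer than this to a boundary is at most $CN/\sqrt b$. Therefore

$$m_T(\ell)\le\frac CN\sum_{\rm colours}\big\langle\max_q(-Y_q)\big\rangle+\frac C{\sqrt b}.\tag{18}$$

For $0<\lambda\le1/b$, using the ground state as a trial state gives $-\epsilon\lambda Y_q\le F(\eta)-F(\eta+\lambda q)$. The Maurey-Pisier inequality [19] states that
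$$\langle e^{t(F-\langle F\rangle)}\rangle\le\langle e^{\pi^2t^2\|\nabla F\|^2/8}\rangle$$
for functions of standard Gaussian variables. We apply it to $F(\eta+\lambda q)$, whose squared gradient is at most $C\epsilon^2Z(\eta)$. The variables $V_Q^2$ have exponential moments and a finite range of dependence. The right side is therefore at most $e^{Ct^2\epsilon^2N}$ for $|t|\epsilon\le c$. Taking $t=-c\sqrt{\ln\ell}/(\epsilon\ell)$ and summing over $q$, we find

$$\epsilon\lambda\big\langle\max_q(-Y_q)\big\rangle\le\max_q\big[\bar F(0)-\bar F(\lambda q)\big]+C\epsilon N\sqrt{\ln\ell}/\ell.\tag{19}$$

To bound the first term on the right, fix $q$. Let $u_I$ be divergence free, supported in $2I$, and equal to $\pi k_B/(2|k_B|^2)$ on $\frac32I$. It is obtained by cutting off a linear stream function. Take $u=\sum_I\sigma_Iu_I$ with independent fair signs $\sigma_I$. The flow shifts each cell by a quarter of a wavelength, so
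$$q\circ\Phi_1^{-1}=\sum_I\sigma_I\tilde q_I+q_{\rm edge},\qquad\|q_{\rm edge}\|_2^2\le CN/b,$$
where $\tilde q_I$ is $q_I$ with the cosine replaced by a sine. Reversing all signs exchanges $\Phi_1$ and $\Phi_{-1}$. Equations (16) and (17) therefore give
$$\bar F(\lambda q)\ge\Big\langle\bar F\Big(\lambda\sum_I\sigma_I\tilde q_I\Big)\Big\rangle_\sigma-CN\big(b^{-2}+\epsilon\lambda b^{-1/2}\big).$$

The twist has turned a coherent field into a random one, which can be absorbed into the disorder. Write $\sigma_I={\rm sign}\,\gamma_I$ with independent standard Gaussians $\gamma_I$. The conditional mean of $\sqrt{\pi/2}\,\gamma_I$ given $\sigma_I$ is $\sigma_I$. By concavity, replacing $\sigma_I$ by $\sqrt{\pi/2}\,\gamma_I$ can only lower the average.

The resulting noise has the same law as $\eta+\zeta$, where $\zeta$ increases the component of $\eta$ along each of the orthogonal functions $\tilde q_I$ by the fraction
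$$\big(1+\tfrac\pi2\lambda^2\|\tilde q_I\|_2^2\big)^{1/2}-1\le\lambda^2b^2 .$$
Thus $\langle\|\zeta\|_2^2\rangle\le\lambda^4b^2N$, and by Eq. (16) the average is at least $\bar F(0)-C\epsilon\lambda^2bN$. Inserting these bounds into Eqs. (18) and (19) gives
$$m_T(\ell)\le C\Big[\frac1{\epsilon\lambda b^2}+\lambda b+\frac{\sqrt{\ln\ell}}{\lambda\ell}+\frac1{\sqrt b}\Big].$$
Put $\Gamma=\epsilon\ell/\sqrt{\ln\ell}$. We may assume that $\Gamma$ is large, since $m_T\le1$. Choose $b$ within a factor two of $\sqrt\Gamma/\epsilon$, and $\lambda=\Gamma^{-1/4}/b$. Every term is then $O(\Gamma^{-1/4})$, which proves Eq. (5).

The proofs of Eqs. (3) and (4) use only that $V$ is centred and that its local suprema and lattice sums have Gaussian tails. By Hoeffding's inequality, they also apply to impurities of profile $v$ on a grid with independent heights uniform in $[-\epsilon,\epsilon]$, the type of disorder used in Refs. [2,3]. Equation (5) uses the Gaussian law.

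In conclusion, weak disorder removes the positional order of the vortex lattice well before it can remove the orientational order. Taking the whole system as the window, the ground state has $m_T\to0$ and $m_6\to1$ whenever
$$N^{-1/2}(\ln N)^{1/2}\ll\epsilon\ll N^{-1/4}(\ln N)^{-3}.$$
In particular, the lattice does not break into independently oriented grains at the Larkin length. By Eq. (12), the fraction of vortices without six neighbours is at most $C\epsilon^2\Lambda^4$.

These results are proved for the London energy (1), not for the Gross-Pitaevskii equation at finite core size. Equations (3) and (4) rest on the computer-assisted theorem (I). We have not shown that orientational order is lost at still larger distances, so the exponent 2 is a lower bound. The separation of scales can be tested by extracting $m_T(\ell)$ and $m_6(\ell)$ from the same vortex images while the disorder strength is varied.

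---

[1] L. Sanchez-Palencia and M. Lewenstein, Nat. Phys. **6**, 87 (2010).

[2] T. Mithun, K. Porsezian and B. Dey, Phys. Rev. A **93**, 013620 (2016); arXiv:1601.00071.

[3] T. Mithun, S. C. Ganguli, P. Raychaudhuri and B. Dey, arXiv:1706.07951.

[4] S. C. Ganguli *et al.*, Sci. Rep. **5**, 10613 (2015).

[5] A. I. Larkin, Sov. Phys. JETP **31**, 784 (1970); Y. Imry and S.-K. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[6] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[7] P. Dario, M. Harel and R. Peled, arXiv:2101.01711.

[8] E. M. Chudnovsky, Phys. Rev. B **40**, 11355 (1989); see also J. Toner, Phys. Rev. Lett. **66**, 2523 (1991).

[9] C. Zeng, P. L. Leath and D. S. Fisher, arXiv:cond-mat/9807281; P. Le Doussal and T. Giamarchi, arXiv:cond-mat/9810218.

[10] M.-C. Cha and H. A. Fertig, arXiv:cond-mat/9409001; S. Das Sarma and H. Pan, arXiv:2610.06371.

[11] OpenAI, *Universal optimality of the triangular lattice*, preprint (September 2026), github.com/openai/math. The result was conjectured by H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007).

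[12] C. B. Muratov and T. M. Simon, arXiv:2612.10083.

[13] D. E. Sheehy and L. Radzihovsky, Phys. Rev. A **70**, 063620 (2004).

[14] L. Fejes Tóth, *Lagerungen in der Ebene, auf der Kugel und im Raum* (Springer, 1953).

[15] G. Friesecke, R. D. James and S. Müller, Commun. Pure Appl. Math. **55**, 1461 (2002), Theorem 3.1.

[16] F. Theil, Commun. Math. Phys. **262**, 209 (2006).

[17] S. Müller, L. Scardia and C. I. Zeppieri, Indiana Univ. Math. J. **63**, 1365 (2014); G. Lauteri and S. Luckhaus, arXiv:1608.06155.

[18] T. Leblé and S. Serfaty, Geom. Funct. Anal. **28**, 443 (2018).

[19] G. Pisier, in *Probability and Analysis*, Lecture Notes in Mathematics **1206** (Springer, 1986), p. 167.
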